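\documentclass[aps,pra,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Nearly sample-optimal estimation of entanglement entropy
through multilevel single-qubit measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct estimators of the second R\'enyi entropy $S$ of $n$ qubits that
use only single-qubit measurements, need no training, and have error bars that
are valid for every state. They combine many briefly measured bases with a few
intensively measured ones. Up to factors polynomial in $n$, accuracy
$\varepsilon$ is reached with
$\varepsilon^{-2}\min\{3^{n/2}e^{S},\,5^{n/2}e^{S/2}\}$ samples. The worst case
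is $10^{n/2}$. We prove that no adaptive separable measurement scheme has a
smaller exponential rate, whereas the standard randomized measurement estimator
needs $18^{n/2}$ samples for the same variance. For weakly entangled states,
and for the purity at additive error, the cost is $3^{n/2}$. This improves on
the recent bound $2^n$ and lies below the rate $(18/5)^{n/2}$ that limits the
standard estimator.
\end{abstract}

\maketitle

\section{Introduction}

Entanglement entropies are central diagnostics of quantum simulators, and they
are expensive to measure. The usual route to the second R\'enyi entropy $S$ of
an $n$-qubit subsystem is to measure it in $N_U$ random product bases, with
$N_M$ shots in each \cite{Elben,Brydges}. Classical shadows \cite{HKP} are an
alternative. The cost can be lowered if the state is approximately known
\cite{Rath} or has short-range correlations \cite{Vermersch}, and the ratio
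$N_U/N_M$ can be tuned during the experiment \cite{Niu}.

Rieger, Reh and G\"arttner \cite{Rieger} obtained large savings by training a
neural network on simulated data; see also \cite{Gore}. Their network recovers
the half-chain entropy of a ten-spin Ising chain from $1000$ samples, provided
the state belongs to the training distribution. It requires a classically
simulable system, and outside the training distribution it can be wrong while
reporting small error bars. This raises the question of how many samples can be
saved if the answer has to be right for \emph{every} state.

With entangling gates on each copy, purity estimation is well understood
\cite{CCHL,ALL,LeeWadhwa}. For single-qubit measurements, two recent works are
closest to ours. Huang, Wang and Xu \cite{HWX} proved that $O(2^n)$ samples give
the purity, or the overlap of two states, to constant \emph{additive} error.
They also sharpen this rate for the same estimator, but no variance bound for it
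can go below $(18/5)^{n/2}$ (Sec.~\ref{sec:baseline}). The entropy requires the
purity to \emph{relative} error, which is harder. Acharya, Dharmavarapu, Liu and
Yu \cite{ADLY} showed that $10^{n/2}$ samples are necessary and sufficient, up
to polynomial factors, to test whether a state is maximally mixed. Their test
does not estimate the entropy of a general state.

We show that $10^{n/2}\,\mathrm{poly}(n)$ Pauli measurements determine the
entropy of any state (Theorem~\ref{thm:pauli}), and that
$3^{n/2}e^S\,\mathrm{poly}(n)$ measurements suffice with one round of feedback
per run (Theorem~\ref{thm:haar}). We then prove a lower bound that matches the
first result, and a much larger one for the measurement used in \cite{Rieger}
(Theorem~\ref{thm:lower}).

We keep the kernel of \cite{Elben} and change how shots are allocated. Spreading
a budget over dyadic scales is Levin's work investment strategy \cite{Levin},
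which \cite{ADLY} applied to Pauli bases for testing. We turn it into an
unbiased estimator with a telescoping sum, as in multilevel Monte Carlo
\cite{Giles}. The analysis rests on a shot-noise bound that holds in each basis
separately and on a new fourth-moment inequality.

\section{Physical System}

We consider independent preparations of an arbitrary state of a spin-$1/2$
system. Let $\rho$ be the reduced state of a subsystem $A$ of $n$ qubits. Its
purity and second R\'enyi entropy are
\begin{equation}
P=\Tr\rho^2\in[2^{-n},1],\qquad S=-\ln P .
\end{equation}
If the global state is pure, $S$ is an entanglement entropy. One
\emph{sample}, or shot, is a measurement of one copy of $\rho$. Nothing is
assumed about the Hamiltonian, the geometry or the dissipation during
preparation. Measurements are taken to be ideal. All constants in $O(\cdot)$ and
$\Omega(\cdot)$ are universal.

\section{Theoretical concepts}

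A \emph{setting} $u=(u_1,\dots,u_n)$ is a list of unit vectors. Qubit $i$ is
measured along $\sigma_{u_i}=u_i\cdot\vec\sigma$, and the outcome
$s\in\{\pm1\}^n$ has distribution $p_u$. We draw the $u_i$ independently and
uniformly, either from the three coordinate axes (Pauli settings) or from the
sphere (Haar settings). With $s_\alpha=\prod_{i\in\alpha}s_i$ for
$\alpha\subseteq\{1,\dots,n\}$, the kernel of \cite{Elben} and its square are
\begin{align}
f(s,t)&=\prod_i\frac{1+3s_it_i}{2}
 =2^{-n}\sum_\alpha 3^{|\alpha|}s_\alpha t_\alpha,\\
f(s,t)^2&=\prod_i\frac{5+3s_it_i}{2}
 =2^{-n}\sum_\alpha 5^{n-|\alpha|}3^{|\alpha|}s_\alpha t_\alpha.\label{eq:f2}
\end{align}
Both are positive semidefinite matrices in $(s,t)$, and $|f|\le2^n$. We define
the \emph{signal} $X$ and the \emph{noise} $\nu\ge0$ of a setting by
\begin{equation}
X(u)=\E_{s,t\sim p_u}f(s,t),\qquad \nu(u)^2=\E_{s,t\sim p_u}f(s,t)^2 ,
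\end{equation}
where $s$ and $t$ are independent. Thus $0\le X\le\nu\le2^n$.

The \emph{pair average} of a kernel $g$ over a batch of $m\ge2$ shots is
$\hat g=\binom m2^{-1}\sum_{k<l}g(s^{(k)},s^{(l)})$. Positivity of the kernel
ties the fluctuations of $\hat g$ to its mean.

\begin{lemma}\label{lem:pair}
Let $g$ be a real positive semidefinite kernel, and let the shots be independent
with distribution $p$. Put $G=\E g(s,t)$ and $\gamma^2=\E g(s,t)^2$. Then
$\E\hat g=G$ and
\[
\Var\hat g\le \frac{4\gamma G}{m}+\frac{4\gamma^2}{m^2}.
\]
\end{lemma}

\begin{proof}
Hoeffding's formula \cite{Hoeffding} states that
\begin{equation}\label{eq:hoeffding}
\Var\hat g=\frac{4(m-2)\zeta+2(\gamma^2-G^2)}{m(m-1)},\qquad
\zeta=\Var_s\,\E_t\, g(s,t).
\end{equation}
The matrix $M_{st}=\sqrt{p(s)}\,g(s,t)\sqrt{p(t)}$ is positive semidefinite and
has Hilbert--Schmidt norm $\gamma$. Hence $M^2\preceq\gamma M$, and
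$\zeta\le\langle\sqrt p,M^2\sqrt p\rangle
\le\gamma\langle\sqrt p,M\sqrt p\rangle=\gamma G$.
\end{proof}

\begin{lemma}\label{lem:moments}
For every state $\rho$:
\begin{enumerate}
\item[(a)] $\E_uX=P$ and $\E_u\nu^2\le3^n$ for Pauli and for Haar settings;
\item[(b)] $\nu(u)^2\le5^nP$ for every setting $u$;
\item[(c)] $\E_uX^2\le(3/2)^nP$ for Haar settings.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is known \cite{Elben,HWX}. If $F$ swaps two qubits, then
$3\,\E\,\sigma_{u_i}\otimes\sigma_{u_i}=2F-I$. Therefore
$\E X=\Tr[F^{\otimes n}\rho\otimes\rho]=P$ and
$\E\nu^2=\Tr[(2I+F)^{\otimes n}\rho\otimes\rho]\le3^n$.
For (b), Eq.~\eqref{eq:f2} and Parseval's identity give
\[
\nu^2\le5^n2^{-n}\sum_\alpha(\E s_\alpha)^2=5^n\sum_sp_u(s)^2\le5^nP ,
\]
since $p_u$ is the diagonal of $\rho$ in an orthonormal basis. Part (c) is
proved in Appendix~\ref{app:moment}.
\end{proof}

Part (c) should be compared with the bound $\E X^2\le(4/3)^n$ of \cite{HWX}. The
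factor $P$ is what we need for relative errors.

\section{Data Generation}

The signal can be concentrated on rare settings, which forces $N_U$ to be large.
It can also be spread thinly over all settings, which forces $N_M$ to be large.
The standard protocol pays for both at once. However, settings with
$X\approx\Delta$ matter only if their frequency is about $P/\Delta$, and by
Lemma~\ref{lem:pair} about $\nu/\Delta$ shots suffice to recognize one. The
product of the two costs does not depend on $\Delta$. We therefore collect
separate data for each dyadic value of $\Delta$.

A \emph{run} has three parameters: a purity scale $\mu\in[2^{-n},1]$, a top scale
$\Lambda\in[\mu,2\cdot3^n]$ and a precision $\tau\in(0,1]$. Set
\begin{equation}
J=\lceil\log_2(\Lambda/\mu)\rceil,\qquad
\Delta_j=2^{J-j}\mu,\qquad
N_j=\Big\lceil\frac{\Delta_j}{\tau^2\mu}\Big\rceil\qquad(0\le j\le J).
\end{equation}
Then $\Lambda\le\Delta_0<2\Lambda$ and $\Delta_J=\mu$. Let $q=36^{-n}/37$, and
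let $R$ be the least odd integer with $e^{-R/8}\le q$. Both $J$ and $R$ are
$O(n)$. By Hoeffding's inequality, if $R$ independent trials each fail with
probability at most $1/4$, then a majority fails with probability at most $q$.

At level $j$ we draw $N_j$ independent settings. For each setting $u$ we do the
following.
\begin{enumerate}
\item Obtain a \emph{noise bound} $\hat\nu>0$, using $c$ shots and a procedure
that does not depend on $j$. Define $m_k=\lceil40\hat\nu/\Delta_k\rceil+1$.
\item Record $R+1$ fresh batches of $m_j$ shots. If $j>0$, also record $R$ fresh
batches of $m_{j-1}$ shots.
\end{enumerate}
Two procedures for step 1 are given in Sec.~\ref{sec:results}. The first simply
returns a constant.

\section{Estimator Architecture}

The data of a level-$j$ setting are reduced to two bits and one number. For
$k\in\{j-1,j\}$ with $0\le k<J$, compute the pair averages of $f$ on the $R$
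batches of size $m_k$ assigned to $k$. Let $T_k=1$ if their median is at least
$\Delta_k$, and $T_k=0$ otherwise. At the two ends put $T_{-1}=0$ and $T_J=1$.
Let $Y$ be the pair average of $f$ on the remaining batch of size $m_j$. The
setting contributes
\begin{equation}
Z_j=(T_j-T_{j-1})\,Y .
\end{equation}
With $\bar Z_j$ the mean over the $N_j$ settings of level $j$, the output of the
run is
\begin{equation}
\hat P=\sum_{j=0}^J\bar Z_j .
\end{equation}
The prefactor $T_j-T_{j-1}$ discards settings whose signal is far from
$\Delta_j$, together with their shot noise. The telescoping sum ensures that
this causes no bias.

\section{Uncertainty Quantification}

\begin{proposition}\label{prop:run}
For every state, $\E\hat P=P$, and the expected number of samples in a run is
\begin{equation}\label{eq:cost}
O\!\left(\frac{\Lambda(c+n)+n^2\,\E\hat\nu}{\tau^2\mu}\right).
\end{equation}
Suppose that \emph{(i)} $\Pr[\hat\nu<\nu(u)\mid u]\le q$ for all $u$, and
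\emph{(ii)} $\E X^2\le\Lambda P$. Then
\begin{equation}\label{eq:var}
\Var\hat P\le\tau^2\mu\,(32P+3\mu).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Mean.} Given $u$ and $\hat\nu$, the variable $Y$ is independent of the two
bits and has mean $X(u)$. The probability $\pi_k(u)=\Pr[T_k=1\mid u]$ is the same
at levels $k$ and $k+1$. Hence
$\E\hat P=\sum_j\E[(\pi_j-\pi_{j-1})X]=\E X=P$.

\emph{Cost.} A level-$j$ setting uses at most
$c+(2R+1)(2+40\hat\nu/\Delta_j)$ shots. Multiply by
$N_j\le2\Delta_j/(\tau^2\mu)$ and sum over $j$, using
$\sum_j\Delta_j\le4\Lambda$.

\emph{Variance.} Condition on $u$ and on a value $\hat\nu\ge\nu(u)$. By
Lemma~\ref{lem:pair}, a pair average over $m_k$ shots has variance at most
$X\Delta_k/10+\Delta_k^2/400$. Suppose $X\le\Delta_k/2$ or $X\ge2\Delta_k$. By
Chebyshev's inequality, the pair average then falls on the wrong side of
$\Delta_k$ with probability at most $4(1/20+1/400)<1/4$. The median does so with
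probability at most $q$.

Let $W_j$ be the window $(\Delta_j/2,4\Delta_j)$, extended upwards to $\infty$ if
$j=0$ and downwards to include $0$ if $j=J$. It follows that
$\Pr[T_j\ne T_{j-1}]\le2q$ whenever $X\notin W_j$. Under the same conditioning,
$\E Y^2\le2X^2+\Delta_j^2$. On the event $\hat\nu<\nu(u)$ we use $Y^2\le4^n$.
Altogether,
\[
\E Z_j^2\le\E\big[(2X^2+\Delta_j^2)(\mathbf 1_{X\in W_j}+2q)\big]+4^nq
\le\E\big[(2X^2+\Delta_j^2)\mathbf 1_{X\in W_j}\big]+\mu^2 .
\]
The last step uses $X\le2^n$ and $\Delta_j\le4\cdot3^n$, so that the terms
containing $q$ sum to at most $37\cdot9^nq=4^{-n}\le\mu^2$.

On $W_j$ we have $X^2/\Delta_j\le4X$ unless $j=0$, and $\Delta_j\le2X$ unless
$j=J$. Each value of $X$ lies in at most three windows. Therefore
\[
\sum_j\frac{2X^2+\Delta_j^2}{\Delta_j}\,\mathbf 1_{X\in W_j}
\le\frac{2X^2}{\Lambda}+30X+\mu .
\]
The levels are independent and $\sum_j\mu^2/\Delta_j\le2\mu$. Hence
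\[
\Var\hat P\le\sum_j\frac{\E Z_j^2}{N_j}
\le\tau^2\mu\Big(\frac{2\,\E X^2}{\Lambda}+30P+3\mu\Big),
\]
and (ii) completes the proof.
\end{proof}

The scale $\mu$ need not be known in advance. It can be found by halving.

\begin{lemma}\label{lem:search}
Let $\varepsilon,\delta\in(0,1)$ and $\mu_k=2^{-k}$ for $0\le k\le n$. Suppose
that, whenever $P\le4\mu_k$, a run at scale $\mu_k$ satisfies
$|\hat P-P|\le\varepsilon\mu_k/4$ with probability at least $3/4$. Then there is
a procedure that, with probability at least $1-\delta$, returns $\hat S$ with
$|\hat S-S|\le\varepsilon$ and visits only scales $\mu_k\ge P/4$. It makes
$O(\ell)$ runs per scale, where $\ell=\ln(2n/\delta)$.
\end{lemma}

\begin{proof}
For $k=0,1,\dots$ let $\hat P_k$ be the median of $O(\ell)$ runs. Stop as soon as
$\hat P_k\ge\mu_k$ or $k=n$, and return $-\ln\max\{\hat P_k,2^{-n}\}$. With
probability at least $1-\delta$, we have $|\hat P_k-P|\le\varepsilon\mu_k/4$ at
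all visited scales with $P\le4\mu_k$. Assume this event.

The condition $P\le4\mu_0$ holds trivially. If $P\le4\mu_k$ and we do not stop at
$k$, then $P<5\mu_k/4\le4\mu_{k+1}$. So the condition holds at every visited
scale. At the final scale $P\ge3\mu_k/4$. The relative error is thus at most
$\varepsilon/3$, and $|\hat S-S|\le-\ln(1-\varepsilon/3)\le\varepsilon$.
\end{proof}

We take $\tau=\varepsilon/100$ from now on. If $P\le4\mu$, then
Eq.~\eqref{eq:var} and Chebyshev's inequality give
\begin{equation}\label{eq:cheb}
\Pr\big[|\hat P-P|>\varepsilon\mu/4\big]\le131\cdot16\cdot10^{-4}<0.21 .
\end{equation}

\section{Results}\label{sec:results}

\subsection{Arbitrary states}

\begin{theorem}\label{thm:pauli}
There is a protocol using only Pauli settings with the following property. For
every $n$-qubit state, with probability at least $1-\delta$, it returns $\hat S$
with $|\hat S-S|\le\varepsilon$ after
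\[
O\big(n^2\,5^{n/2}e^{S/2}\,\varepsilon^{-2}\,\ell\big)
\]
samples. It never uses more than $O(n^2\,10^{n/2}\varepsilon^{-2}\ell)$ samples.
The whole list of measurements can be drawn in advance, and the data determine
only when to stop.
\end{theorem}

\begin{proof}
At scale $\mu$ take $\hat\nu=\Lambda=2\sqrt{5^n\mu}$ and $c=0$. If $P\le4\mu$,
Lemma~\ref{lem:moments}(b) gives $X\le\nu\le\Lambda$ for all $u$. So (i) and (ii)
hold, and Lemma~\ref{lem:search} applies by Eq.~\eqref{eq:cheb}. The cost of a
run is deterministic, and by Eq.~\eqref{eq:cost} it is
$O(n^25^{n/2}\mu^{-1/2}\varepsilon^{-2})$. Summing this geometric series over
$\mu_k\ge P/4$ gives the first bound. Summing over all $k\le n$ gives the second.
\end{proof}

\subsection{Weakly entangled states}

For small $S$, the uniform bound $\nu^2\le5^nP$ is far above the average
$\E\nu^2\le3^n$. It then pays to measure the noise of each setting before
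choosing its number of shots.

\begin{theorem}\label{thm:haar}
There is a protocol using Haar settings with the following property. For every
$n$-qubit state, with probability at least $1-\delta$, it returns $\hat S$ with
$|\hat S-S|\le\varepsilon$ after
\[
O\big(n^2\,3^{n/2}e^{S}\,\varepsilon^{-2}\,\ell\big)
\]
samples. Moreover, $O(n^2\,3^{n/2}\varepsilon^{-2}\ln(2/\delta))$ samples suffice
to estimate the purity of any state, or the overlap $\Tr\rho\rho'$ of any two
states, to additive error $\varepsilon$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Take $\Lambda=(3/2)^n$, so that (ii) is Lemma~\ref{lem:moments}(c). Put
$\nu_0=3^{n/2}$. In step 1, record $R$ batches of
$\lceil80\cdot2^n/\nu_0\rceil$ shots. Let $V\ge0$ be the median of their pair
averages of $f^2$, and set $\hat\nu^2=\nu_0^2+2V$.

Condition (i) is trivial if $\nu\le\nu_0$. If $\nu>\nu_0$, apply
Lemma~\ref{lem:pair} to $g=f^2$. Here $G=\nu^2$ and $\gamma\le2^n\nu$, so each
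pair average has variance at most $\nu^4(1/20+1/1600)$. It is below $\nu^2/2$
with probability less than $1/4$. Hence $2V\ge\nu^2$ except with probability $q$,
which is (i).

A median of nonnegative numbers is at most twice their mean. Thus
$\E\hat\nu^2\le\nu_0^2+4\,\E\nu^2\le5\cdot3^n$. Also
$\Lambda c=O(n\,(3/2)^n2^n/\nu_0)=O(n\,3^{n/2})$. By Eq.~\eqref{eq:cost}, the
expected cost of a run is $O(n^23^{n/2}\mu^{-1}\varepsilon^{-2})$ for every
state. We abort, with output $0$, any run that would exceed $100$ times this
bound. By Markov's inequality this adds at most $0.01$ to the failure probability
in Eq.~\eqref{eq:cheb}. Lemma~\ref{lem:search} now gives the first claim.

For additive error, use only the scale $\mu=1$ and take the median of
$O(\ln(2/\delta))$ runs. For the overlap, use
\[
\Tr\rho\rho'=2\Tr\Big[\Big(\frac{\rho+\rho'}2\Big)^2\Big]
-\frac{\Tr\rho^2+\Tr\rho'^2}{2}.
\]
A sample of the mixture is obtained by tossing a coin to decide which of the two
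devices is measured.
\end{proof}

Step 1 can be completed for all settings before step 2 begins. A run therefore
needs just one round of classical feedback, which affects only the shot counts.
For the overlap, the two devices must exchange these preliminary outcomes, which
is not required in \cite{HWX}. Theorem~\ref{thm:haar} is stronger than
Theorem~\ref{thm:pauli} when $S<n\ln(5/3)$.

\subsection{Optimality \& Baseline Comparison}\label{sec:baseline}

Call a positive operator valued measure (POVM) \emph{separable} if each of its
elements is a nonnegative combination of projectors onto pure product states.
This covers all single-qubit measurements, even with feed-forward between the
qubits of one copy. The Pauli-4 POVM of \cite{Rieger} has, on each qubit, the
elements $(I+\sigma_a)/6$ for $a=x,y,z$ and
$(3I-\sigma_x-\sigma_y-\sigma_z)/6$.

\begin{theorem}\label{thm:lower}
There is a constant $\varepsilon_0>0$ such that the following holds for all $n$
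and all $\varepsilon\le\varepsilon_0$. Suppose a protocol measures at most $T$
copies of $\rho$, one at a time, and for every $\rho$ estimates $S$ within
$\varepsilon$ with probability at least $2/3$. Then
$T=\Omega(b^{n/2}/\varepsilon)$, where
\begin{enumerate}
\item[(a)] $b=10$ for adaptively chosen separable POVMs;
\item[(b)] $b=28$ if each copy is measured in a fresh, uniformly random Pauli
setting;
\item[(c)] $b=82$ if each copy is measured with the Pauli-4 POVM.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. For product measurements, and up to
polynomial factors, part (a) already follows from \cite{ADLY}. Our version
removes those factors and allows all separable POVMs. Together with
Theorem~\ref{thm:pauli}, it fixes the sample complexity at small constant
accuracy up to a factor $O(n^2\log n)$. Parts (b) and (c) hold for any
post-processing. In particular, no amount of training makes a network reliable on
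all states with substantially fewer than $82^{n/2}$ Pauli-4 samples of $A$.

The baseline of \cite{Elben} averages the pair averages of $f$ over $N_U$
settings with $N_M$ shots each. By Eq.~\eqref{eq:hoeffding}, its variance is at
least
\begin{equation}\label{eq:baseline}
\frac1{N_U}\Big[\Var X+\frac{2(\E\nu^2-\E X^2)}{N_M^2}\Big]
\ge\frac{\sqrt{8\,\Var X\,(\E\nu^2-\E X^2)}}{N_UN_M}.
\end{equation}
We evaluate this on two states.

For $\rho=(I+\sigma_z^{\otimes n})/2^n$ we have $P=2^{1-n}$ and
$X=2^{-n}(1+3^n\prod_iu_{i,z}^2)$. Hence $\Var X=4^{-n}(\kappa^n-1)$, with
$\kappa=9/5$ for Haar settings and $\kappa=3$ for Pauli settings. The term
$\alpha=\emptyset$ in Eq.~\eqref{eq:f2} gives $\nu^2\ge(5/2)^n$. A variance of
order $P^2$ therefore requires $\Omega(18^{n/2})$ or $\Omega(30^{n/2})$ samples,
respectively.

For $\rho=\ket0\bra0^{\otimes n}$ we have $\E\nu^2=3^n$, and $\E X^2$ is
$(6/5)^n$ for Haar settings and $(3/2)^n$ for Pauli settings. A variance of order
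one requires $\Omega((18/5)^{n/2})$ or $\Omega((9/2)^{n/2})$ samples,
respectively.

These limits hold even if $N_U/N_M$ is optimized for the state.
Table~\ref{tab} collects the rates.

\begin{table}[h]
\begin{tabular}{lll}
\toprule
Task & Method & Base of the exponential\\
\midrule
Entropy & Pauli-4 data, any estimator & $\ge\sqrt{82}\approx9.06$\\
 & Pauli shadow data, any estimator & $\ge\sqrt{28}\approx5.29$\\
 & Baseline, Haar settings & $\ge\sqrt{18}\approx4.24$\\
 & Theorem~\ref{thm:pauli} (optimal) & $\sqrt{10}\approx3.16$\\
\midrule
Purity, additive error\quad & Guarantee in the main text of \cite{HWX}\quad & $2$\\
 & Baseline, Haar settings & $\ge\sqrt{18/5}\approx1.90$\\
 & Theorem~\ref{thm:haar} & $\sqrt3\approx1.73$\\
\bottomrule
\end{tabular}
\caption{Worst-case growth of the sample count per qubit at fixed accuracy. The
baseline rows refer to the variance bound \eqref{eq:baseline}.}
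\label{tab}
\end{table}

\subsection{Dissipative dynamics}

The theorems do not require a pure global state. Three applications give the
R\'enyi mutual information $S_A+S_B-S_{AB}$ between the halves of a chain of $N$
spins. Consider the Lindblad evolution studied in \cite{Rieger}, with jump
operators $\sqrt{\gamma_z}\,\sigma_z$ and $\sqrt{\gamma_-}\,\sigma_-$ on each
site, a pure initial state, and now any Hamiltonian. A jump operator $L$
contributes
\[
2\Tr(\rho_{AB}L\rho_{AB}L^\dagger)-2\Tr(\rho_{AB}^2L^\dagger L)
\ge-2\|L\|^2\,\Tr\rho_{AB}^2
\]
to the time derivative of the global purity. Hence
$S_{AB}\le2N(\gamma_z+\gamma_-)t$. We use Theorem~\ref{thm:haar} for $AB$ and
Theorem~\ref{thm:pauli} for each half. Up to polynomial factors, the total cost is
\[
\varepsilon^{-2}\big(3^{N/2}e^{2N(\gamma_z+\gamma_-)t}+10^{N/4}\big).
\]
The protocol needs to know neither the rates nor the noise model.

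\section{Discussion}

We have shown that the worst-case cost of measuring the second R\'enyi entropy
with single-qubit measurements is $10^{n/2}$ up to polynomial factors, and that
it drops to at most $3^{n/2}$ at bounded entropy. Both gains over the baseline
are exponential. Neither relies on a training distribution or on classical
simulation. A learned prediction as in \cite{Rieger} can still be used to choose
$\mu$. For the Haar protocol, Eq.~\eqref{eq:var} holds for every $\mu$, so a poor
prediction cannot invalidate the error bar.

The results have limits. They are asymptotic, the constants are not optimized,
and we have made no numerical tests. We do not claim to beat a trained network on
ten spins within its training distribution. We do not treat the von Neumann
entropy. The lower bounds concern measurements on $A$, and do not cover protocols
that measure the complement and exploit a promise of global purity. Two gaps
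remain open. The dependence on accuracy lies between $\varepsilon^{-1}$ and
$\varepsilon^{-2}$. For the purity at additive error, the optimal rate lies
between our $3^{n/2}$ and the single-copy lower bound $2^{n/2}$ \cite{CCHL}.

\appendix

\section{The fourth-moment inequality}\label{app:moment}

For arbitrary complex operators $O,O'$ on $n$ qubits, define the bilinear form
\[
X_n(O,O')=\Tr\Big[(O\otimes O')\bigotimes_{i=1}^n
\frac{I+3\,\sigma_{u_i}\otimes\sigma_{u_i}}2\Big].
\]
We prove that, for Haar settings,
\begin{equation}\label{eq:bilinear}
\E|X_n(O,O')|^2\le(3/2)^n\,\|O\|_1^2\,\|O'\|_2^2 ,
\end{equation}
where $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms.
Lemma~\ref{lem:moments}(c) is the case $O=O'=\rho$.

We use induction on $n$. The case $n=0$ is trivial. Put $\beta=(3/2)^{n-1}$. By
the singular value decomposition and the triangle inequality in $L^2$, we may
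assume $O=\ket\phi\bra\psi$ with unit vectors $\phi,\psi$. Let $\vec a,\vec b$ be
the Bloch vectors of the first qubit in $\phi,\psi$. By rotation invariance we
may choose its $z$ axis so that $\vec a-\vec b=2t\hat z$ with $t\in[0,1]$. Write
$a_z=h+t$ and $b_z=h-t$.

Decompose $O=\sum_{ij}\ket i\bra j\otimes O_{ij}$, and likewise $O'$. Set
$x_{ij}=\|O'_{ij}\|_2$, so that $\sum x_{ij}^2=\|O'\|_2^2$. Define the $3\times3$
matrix
\[
G_{ab}=X_{n-1}\big(\Tr_1(\sigma_aO),\,\Tr_1(\sigma_bO')\big),
\]
where the Pauli matrices act on the first qubit. Let $G_0$ be its symmetric
traceless part. Since
$(I+3\sigma_u\otimes\sigma_u)/2
=F+\frac32\sum_{ab}(u_au_b-\delta_{ab}/3)\,\sigma_a\otimes\sigma_b$,
we have $X_n=U_0+U_2$ with
\[
U_0=\sum_{ij}X_{n-1}(O_{ji},O'_{ij}),\qquad U_2=\tfrac32\,u_1^TG_0\,u_1 .
\]
The term $U_0$ does not depend on $u_1$, and $U_2$ averages to zero over $u_1$.
Thus $\E|X_n|^2=\E|U_0|^2+\E|U_2|^2$.

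\emph{The term $U_2$.} The fourth moments of the sphere give
$\E_{u_1}|U_2|^2=\frac94\cdot\frac2{15}\|G_0\|_2^2=\frac3{10}\|G_0\|_2^2$. Let
$(e_1,e_2,r)$ be a uniformly random oriented orthonormal frame, and let
$v=(e_1-ie_2)/\sqrt2$. The matrix $vv^T$ is symmetric and traceless, with unit
norm. Symmetric traceless matrices form an irreducible representation of $SO(3)$
of dimension five. Schur's lemma therefore gives
$\E_v|v^TGv|^2=\|G_0\|_2^2/5$.

Up to a phase, $v\cdot\vec\sigma=\sqrt2\,\ket{-r}\bra{r}$, where $\ket{\pm r}$
are the eigenvectors of $\sigma_r$. Let $O_r=\bra rO\ket{-r}$, an operator on the
other $n-1$ qubits, and define $O'_r$ likewise. Then
$|v^TGv|=2|X_{n-1}(O_r,O'_r)|$. By the induction hypothesis,
\begin{equation}\label{eq:U2}
\E|U_2|^2=6\,\E|X_{n-1}(O_r,O'_r)|^2
\le6\beta\,\E_r\,\|O_r\|_1^2\,\|O'_r\|_2^2 .
\end{equation}
The operator $O_r$ has rank at most one. With $\xi=r_z$, the inequality of
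arithmetic and geometric means gives
\[
\|O_r\|_1^2=\tfrac14(1+\vec a\cdot r)(1-\vec b\cdot r)\le\tfrac14(1+t\xi)^2 .
\]
If $\varphi$ is the azimuth of $r$, then up to a phase
\[
O'_r=\frac{1+\xi}2\,O'_{01}-e^{-2i\varphi}\,\frac{1-\xi}2\,O'_{10}
-e^{-i\varphi}\,\frac{\sqrt{1-\xi^2}}2\,(O'_{00}-O'_{11}).
\]
Averaging over $\varphi$ removes the cross terms in $\|O'_r\|_2^2$. We bound
$\|O'_{00}-O'_{11}\|_2^2\le2(x_{00}^2+x_{11}^2)$ and average over $\xi$, which is
uniform on $[-1,1]$. Equation~\eqref{eq:U2} becomes
\begin{equation}\label{eq:U2final}
\E|U_2|^2\le\beta\sum_{ij}d_{ij}x_{ij}^2,
\end{equation}
where
\[
d_{01}=\frac12+\frac t2+\frac{t^2}5,\qquad
d_{10}=\frac12-\frac t2+\frac{t^2}5,\qquad
d_{00}=d_{11}=\frac12+\frac{t^2}{10}.
\]

\emph{The term $U_0$.} The weights $w_{ij}=\|O_{ji}\|_1^2$ satisfy
\[
w_{10}=\frac{(1+t)^2-h^2}4,\qquad
w_{01}=\frac{(1-t)^2-h^2}4,\qquad
w_{00}+w_{11}=\frac{1-t^2+h^2}2 .
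\]
Let $k_{ij}=3/2-d_{ij}>0$. The triangle inequality, the induction hypothesis and
the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:U0}
\E|U_0|^2\le\beta\Big(\sum_{ij}\sqrt{w_{ij}}\,x_{ij}\Big)^2
\le\beta\,\Sigma\sum_{ij}k_{ij}x_{ij}^2,\qquad
\Sigma=\sum_{ij}\frac{w_{ij}}{k_{ij}} .
\end{equation}
We claim that $\Sigma\le1$. By convexity,
$1/k_{01}+1/k_{10}\ge2/(1-t^2/5)\ge2/k_{00}$, so $\Sigma$ is largest at $h=0$.
There, with $y=t^2$,
\[
2\Sigma=\frac{1-0.2y-0.2y^2}{1-0.65y+0.04y^2}+\frac{1-y}{1-0.1y}
\le(1+0.9y)+(1-0.9y)=2 .
\]
After clearing denominators, the bounds on the two fractions read
$0.45y-0.345y^2+0.036y^3\ge0$ and $0.09y^2\ge0$. Both hold on $[0,1]$.

Adding Eqs.~\eqref{eq:U2final} and \eqref{eq:U0} gives
$\E|X_n|^2\le\frac32\beta\|O'\|_2^2$. This proves Eq.~\eqref{eq:bilinear}.
\hfill$\square$

\section{Proof of the lower bounds}\label{app:lower}

As in \cite{ADLY}, we perturb the maximally mixed state by Pauli strings with
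random signs and track the information matrix of each measurement. We grade the
amplitudes over all strings, which avoids polynomial losses. Any internal
randomness of the protocol is treated as part of its record.

\emph{Information matrices.} Let $Q$ range over the non-identity Pauli strings,
and let $|Q|$ be the weight of $Q$. For a POVM $\{M_x\}$ define
\[
p_0(x)=2^{-n}\Tr M_x,\qquad
v_Q(x)=\frac{\Tr M_xQ}{\Tr M_x},\qquad
C_{QQ'}=\sum_xp_0(x)\,v_Q(x)\,v_{Q'}(x),
\]
with integrals in place of sums for continuous outcomes. For Hermitian $O$ we
have $(\Tr M_xO)^2\le\Tr M_x\,\Tr M_xO^2$, which implies $C\preceq I$. In each
case we choose numbers $\lambda_Q\le1$ and $\omega_Q>0$ such that every allowed
POVM satisfies
\begin{equation}\label{eq:conditions}
C\preceq\operatorname{diag}(\lambda_Q),\qquad
\sum_Q\omega_Q=\sum_Q\omega_Q^2\lambda_QC_{QQ}=b^n-1,\qquad
2^n\max_Q\omega_Q\le(0.9\,b)^n .
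\end{equation}

In case (a), refine the POVM so that each element is proportional to a pure
product projector. This can only help the protocol. Bloch vectors then have unit
length, so the $v_Q(x)^2$ sum to one over the strings with any given support.
Thus $\lambda_Q=1$ and $\omega_Q=3^{|Q|}$ satisfy Eq.~\eqref{eq:conditions} with
$b=10$.

In cases (b) and (c), the POVM is a tensor power, and on one qubit $v$ has mean
zero under $p_0$. The one-qubit matrix $C$ is $I/3$ in case (b). In case (c) it
is $I/6+\mathbf 1\mathbf 1^T/18$, with eigenvalues $1/6,1/6,1/3$. We define the
Pauli strings with respect to its eigenaxes. The $n$-qubit matrix $C$ is then
diagonal, and its entries $\lambda_Q$ are products of these eigenvalues. The
choice $\omega_Q=\lambda_Q^{-2}$ satisfies Eq.~\eqref{eq:conditions} with
$b=1+3\cdot9=28$ and $b=1+36+36+9=82$, respectively.

\emph{Hard states.} Let $\eta=e^{3\varepsilon}-1$ and
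$a_Q^2=\eta\,\omega_Q/(b^n-1)$. For signs $z_Q=\pm1$ put
\[
H_z=\sum_Qa_Qz_QQ,\qquad \rho_z=2^{-n}(I+H_z),\qquad
\mathcal G=\{z:\|H_z\|\le1/2\}.
\]
For $z\in\mathcal G$, the operator $\rho_z$ is a state of purity
$2^{-n}(1+\eta)$. Its entropy is $n\ln2-3\varepsilon$.

We show that almost all $z$ lie in $\mathcal G$. Let
$L^2=2^n\max_Qa_Q^2\le2\eta\,(0.9)^n$. We use two published results.
\begin{itemize}
\item Let $A_i$ be Hermitian $d\times d$ matrices and $g_i$ independent standard
Gaussians. Put $\varsigma^2=\|\sum_iA_i^2\|$, and let $\upsilon^2$ be the
operator norm of the covariance matrix of the entries of $\sum_ig_iA_i$. Then
$\E\|\sum_ig_iA_i\|\le2\varsigma+O(\sqrt{\varsigma\upsilon}\,(\ln d)^{3/4})$
\cite{BBvH}.
\item A convex $L$-Lipschitz function of independent signs exceeds its mean by
more than $r$ with probability at most $e^{-r^2/(8L^2)}$
\cite[Theorem 6.10]{BLM}.
\end{itemize}
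Here $\varsigma^2=\eta$. Since Pauli strings are orthogonal, $\upsilon=L$, and
the convex function $z\mapsto\|H_z\|$ is $L$-Lipschitz. By Jensen's inequality,
the expected norm with random signs is at most $\sqrt{\pi/2}$ times that with
Gaussians. Hence $\E\|H_z\|=O(\sqrt\eta)$, uniformly in $n$. For small enough
$\varepsilon_0$ this is at most $1/4$, and for uniform $z$ and all $n$,
\[
\Pr[z\notin\mathcal G]\le\exp\Big(-\frac{(10/9)^n}{256\,\eta}\Big)
\le\tfrac12\,b^{-n/2}.
\]
So $\theta=|\mathcal G^c|/|\mathcal G|\le b^{-n/2}$. From now on $z$ is uniform
on $\mathcal G$.

\emph{Information about one sign.} Let $y$ be the record before copy $t$, and let
$C^{(t)}$ be the information matrix of the POVM chosen for that copy. Put
$\bar z_Q^{(t)}=\E[z_Q\mid y]$. By Jensen's inequality, its second moment can
only increase if we also condition on the other signs $z_{-Q}$. With probability
at most $\theta$, flipping $z_Q$ leads out of $\mathcal G$, and we then use the
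trivial bound one.

Otherwise $z_Q$ is uniform given $z_{-Q}$. Let $p_\pm$ be the two conditional
laws of $y$, and let $D$ denote relative entropy. The conditional second moment is
\[
\frac12\sum_y\frac{(p_+-p_-)^2}{p_++p_-}
\le\frac14\big[D(p_+\|p_-)+D(p_-\|p_+)\big].
\]
On one copy, outcome $x$ has probability at least $p_0(x)/2$. Flipping $z_Q$
changes it by $\pm2a_Qv_Q(x)p_0(x)$. Since $D$ is at most the $\chi^2$
divergence, copy $t'$ contributes at most $8a_Q^2C^{(t')}_{QQ}$ in the chain rule
for either relative entropy. Averaging gives
\begin{equation}\label{eq:posterior}
\E\big(\bar z_Q^{(t)}\big)^2\le4a_Q^2\sum_{t'<t}\E\,C^{(t')}_{QQ}+\theta .
\end{equation}

\emph{Information about the entropy.} Given $y$, the next outcome has law
$p_0(x)\big(1+\sum_Qa_Q\bar z_Q^{(t)}v_Q(x)\big)$. Since
$C^{(t)}\preceq\operatorname{diag}(\lambda_Q)$, its $\chi^2$ divergence from
$p_0$ is at most $\sum_Q\lambda_Qa_Q^2(\bar z_Q^{(t)})^2$. Let $D_T$ be the
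relative entropy between the full records for a random $\rho_z$ and for $I/2^n$.
The chain rule and Eqs.~\eqref{eq:conditions} and \eqref{eq:posterior} give
\[
D_T\le\sum_{t=1}^T\Big[\frac{4(t-1)\eta^2}{b^n-1}+\eta\theta\Big]
\le2K^2+K,\qquad K=\frac{T\eta}{\sqrt{b^n-1}} .
\]
The entropies in the two cases differ by $3\varepsilon$, so the protocol
distinguishes them with probability at least $2/3$. The records therefore have
total variation distance at least $1/3$, and Pinsker's inequality gives
$D_T\ge2/9$. Hence $K\ge1/6$, that is,
$T\ge\sqrt{b^n-1}/(6\eta)=\Omega(b^{n/2}/\varepsilon)$. \hfill$\square$

\end{document}
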